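\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DT}{\operatorname{Del}}
\newcommand{\Prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\Area}[1]{\mathcal{A}\left(#1\right)}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Lower Bound on the Stretch Factor in a Planar Poisson-Delaunay Triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Add two points $s$ and $t$ to a planar Poisson point process of intensity $n$, and join them by a shortest path in the Delaunay triangulation. Chenavier and Devillers proved that this path is longer than $(1+2.47\cdot10^{-11})\|s-t\|$, except with probability $O(n^{-1/2})$. We give a short proof of their theorem, based on the expected number of short paths. It raises the constant to $1.0005$ and makes the exceptional probability exponentially small in $\sqrt n$.
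\end{abstract}

\section{Introduction}

Let $\chi\subset\R^2$ be locally finite. Two points $p,q\in\chi$ are joined by an edge of the Delaunay graph $\DT(\chi)$ when some circle through $p$ and $q$ encloses no point of $\chi$. For $s,t\in\chi$, write $SP_\chi$ for a shortest path from $s$ to $t$ along these edges and $\ell(SP_\chi)$ for its Euclidean length. The ratio $\ell(SP_\chi)/\|s-t\|$ is the stretch factor of the pair.

The worst case over finite sets $\chi$ has received much attention since Dobkin, Friedman and Supowit~\cite{DFS} showed that it is bounded. Xia~\cite{Xia} obtained the upper bound $1.998$, and a recent preprint of Mo, Cheng and Ding~\cite{MCD} brings it down to $1.5949$. An example of Xia and Zhang~\cite{XZ} reaches $1.5932$.

This paper concerns the random set $X:=X_n\cup\{s,t\}$, where $s\neq t$ are fixed and $X_n$ is a homogeneous Poisson point process of intensity $n$ in $\R^2$. Upper bounds on the expected stretch factor, as $n\to\infty$, come from explicit paths. Baccelli, Tchoumatchenko and Zuyev~\cite{BTZ} obtained $4/\pi\simeq1.27$ in this way, and Chenavier and Devillers~\cite{CD} obtained $35/(3\pi^2)\simeq1.18$. The simulations in~\cite{CD} point to a value near $1.04$.

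A lower bound has to deal with all paths at once. Hirsch, Neuh\"auser and Schmidt~\cite{HNS} proved that the asymptotic stretch factor is strictly greater than $1$, without an explicit gap. The main theorem of Chenavier and Devillers~\cite[Theorem~1]{CD} supplies one:
\begin{equation}\label{eq:CD}
\Prob{\ell(SP_X)\le(1+2.47\cdot10^{-11})\|s-t\|}=O\big(n^{-1/2}\big).
\end{equation}
Their proof cuts the plane into pixels, estimates by integral geometry the probability that a pixel is crossed almost horizontally, and applies a percolation argument to lattice animals at two scales. To control the size of the animals, it also needs the mean and the variance of the length of an auxiliary path.

\paragraph{Contributions}
We prove the following stronger form of~\eqref{eq:CD}.

\begin{Th}\label{th:lower}
Let $s\ne t$ be points of $\R^2$, let $X_n$ be a Poisson point process of intensity $n>0$, and let $X:=X_n\cup\{s,t\}$. Then
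\[
\Prob{\ell(SP_X)\le 1.0005\,\|s-t\|}\le 100\,\exp\left(-\frac{\sqrt n\,\|s-t\|}{20}\right).
\]
\end{Th}

Since a stretch factor is never less than $1$, the bound on the expectation follows at once.

\begin{Cor}\label{cor:lower}
In the setting of Theorem~\ref{th:lower},
\[
\liminf_{n\to\infty}\Ex{\frac{\ell(SP_X)}{\|s-t\|}}\ge1.0005.
\]
\end{Cor}

The proof involves no discretization, no percolation estimate and no upper bound on $\ell(SP_X)$. From the theory of Poisson processes, it needs only the void probabilities and the Slivnyak-Mecke formula.

Two of its ingredients are classical. One is that every Delaunay edge borders an empty half-disk. The other is to count paths through Poisson points by a first moment with an exponential weight. Aldous and Krikun~\cite[Section~3.3]{AK}, for instance, use this standard argument to bound the average edge length of a path from below. The obstacle to applying it here is that the events defining the successive edges of a Delaunay path are dependent. We get around it with Lemma~\ref{lem:area}, a deterministic bound on the area of the \emph{union} of the empty half-disks, valid however they overlap.

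\paragraph{Outline}
Section~\ref{s:prelim} fixes the notation and states the two formulas on Poisson processes. Section~\ref{s:lower} proves Theorem~\ref{th:lower}.

\section{Preliminaries}\label{s:prelim}

\paragraph{Notation}
The coordinates of $p\in\R^2$ are $(x_p,y_p)$, the open disk of center $p$ and radius $r$ is $B(p,r)$, and the area of a Borel set $U$ is $\Area{U}$. We abbreviate $(z_1,\dots,z_j)$ to $z_{1:j}$. The line through two distinct points $p,q$ splits the open disk of diameter $[p,q]$ into two open sets, which we call the \emph{half-disks on $[p,q]$}.

A similarity of ratio $\sqrt n$ preserves Delaunay edges and stretch factors, and turns $X_n$ into a Poisson process of intensity $1$. From now on we therefore work with $X=X_1\cup\{s,t\}$ and
\[
s=(0,0),\qquad t=(k,0),
\]
where the real number $k>0$ is $\sqrt n$ times the original distance $\|s-t\|$.

\paragraph{Paths}
For $m\ge1$ and $z_{1:m-1}\in(\R^2)^{m-1}$, put $z_0:=s$ and $z_m:=t$. We write $P(z_{1:m-1})$ for the path with the $m$ edges $[z_{i-1},z_i]$, $1\le i\le m$. Its length is $\sum_{i=1}^m\|z_i-z_{i-1}\|$. The path is allowed to move backwards and to leave the strip $[0,k]\times\R$.

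\paragraph{Void probabilities and the Slivnyak-Mecke formula}
A Borel set $U$ contains no point of $X_1$ with probability $e^{-\Area{U}}$. Moreover, for every nonnegative measurable function $F$ and every $j\geq 1$,
\begin{equation}\label{eq:mecke}
\mathbb{E}\Bigg[\sum_{z_{1:j}}F(z_{1:j},X_1)\Bigg]
=\int_{(\R^2)^j}\Ex{F\big(z_{1:j},X_1\cup\{z_1,\dots,z_j\}\big)}\,dz_{1:j},
\end{equation}
where the sum runs over $j$-tuples of distinct points of $X_1$ \cite[Theorem~4.4]{LP}. We give $(\R^2)^0$ a single point of measure $1$, so that~\eqref{eq:mecke} also holds for $j=0$.

\section{Lower Bound on the Shortest Path}\label{s:lower}

The idea is that a path with few edges requires a large empty region, while a path with many edges is rarely almost straight. There are three steps.
\begin{enumerate}
\item A prescribed path with $m$ edges is a Delaunay path with probability at most $(2e)^me^{-k}$ (Proposition~\ref{prop:proba}).
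\item The paths with $m$ edges and length at most $1.0005\,k$ form a set of volume at most $e^{0.95k}\,0.172^{m-1}$ (Proposition~\ref{prop:volume}).
\item Multiplying the two bounds gives a convergent geometric series in $m$ (Section~\ref{s:wrap}).
\end{enumerate}

\subsection{Probability that a path is a Delaunay path}

\begin{Le}\label{lem:half}
If $[p,q]$ is an edge of $\DT(\chi)$, then one of the two half-disks on $[p,q]$ contains no point of $\chi$.
\end{Le}

\begin{proof}
Choose coordinates in which $p=(-r,0)$, $q=(r,0)$, and an empty circle through $p$ and $q$ has center $(0,c)$ with $c\ge0$. Its interior $\{x^2+y^2<r^2+2cy\}$ contains the half-disk $\{x^2+y^2<r^2,\ y>0\}$.
\end{proof}

\begin{Le}\label{lem:area}
Let $z_0=s,z_1,\dots,z_m=t$ be distinct points. For $1\le i\le m$, let $H_i$ be either of the half-disks on $[z_{i-1},z_i]$. Then
\[
\Area{H_1\cup\dots\cup H_m}\ge k-m.
\]
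\end{Le}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=1.15]
\fill[black!12] (2,0.7) arc (19.29:199.29:2.119) -- cycle;
\draw (2,0.7) arc (19.29:199.29:2.119);
\draw[thick] (-2,-0.7) -- (2,0.7);
\draw[dashed] (0.9,0.315) circle (1.1);
\draw[dotted] (0.9,-1.4) -- (0.9,2.3);
\draw[dotted] (-2,-1.4) -- (-2,-0.7);
\draw[dotted] (2,-1.4) -- (2,0.7);
\draw[red,very thick] (0.9,0.315) -- (0.9,1.415);
\draw[->] (-2.8,-1.4) -- (2.8,-1.4);
\fill (-2,-0.7) circle (1.5pt) node[left] {$z_{i-1}$};
\fill (2,0.7) circle (1.5pt) node[right] {$z_i$};
\fill (0.9,0.315) circle (1.5pt) node[below right] {$w$};
\node at (-0.9,0.9) {$H_i$};
\node[left] at (0.95,0.8) {$g(u)$};
\node[below] at (-2,-1.4) {$x_{z_{i-1}}$};
\node[below] at (0.9,-1.4) {$u$};
\node[below] at (2,-1.4) {$x_{z_i}$};
\end{tikzpicture}
\end{center}
\caption{Proof of Lemma~\ref{lem:area}: a vertical radius of $B(w,g(u))$ lies in $H_i$.}
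\label{fig:slice}
\end{figure}

\begin{proof}
Let $g(u):=\min_{0\le i\le m}|u-x_{z_i}|$. We claim that, for $0<u<k$, the vertical line $x=u$ meets the union of the half-disks in a set of length at least $g(u)$.

We may assume that $g(u)>0$. The path goes from abscissa $0$ to abscissa $k$, so some $i$ satisfies $x_{z_{i-1}}<u<x_{z_i}$. Let $w$ be the point of $[z_{i-1},z_i]$ with abscissa $u$ (Figure~\ref{fig:slice}). It lies at distance at least $g(u)$ from both endpoints, so $B(w,g(u))$ is contained in the disk of diameter $[z_{i-1},z_i]$. The edge is not vertical, so the two open vertical radii of $B(w,g(u))$ lie on opposite sides of it. One of them is therefore contained in $H_i$, which proves the claim.

The abscissas of $z_1,\dots,z_{m-1}$ cut $[0,k]$ into at most $m$ intervals. On such an interval, of length $h$, the function $g$ is the distance to the nearer endpoint, and its integral is $h^2/4\ge h-1$. By Fubini's theorem,
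\[
\Area{H_1\cup\dots\cup H_m}\ge\int_0^kg(u)\,du\ge k-m.\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:proba}
For any fixed distinct points $z_0=s,z_1,\dots,z_m=t$,
\[
\Prob{P(z_{1:m-1})\text{ is a path in }\DT\big(X_1\cup\{z_0,\dots,z_m\}\big)}\le(2e)^me^{-k}.
\]
\end{Prop}

\begin{proof}
There are $2^m$ ways to choose a half-disk $H_i$ on each edge. By Lemma~\ref{lem:half}, the event implies that $H_1\cup\dots\cup H_m$ contains no point of $X_1$ for at least one choice. For each choice the union is a deterministic set, and by Lemma~\ref{lem:area} it avoids $X_1$ with probability at most $e^{m-k}$.
\end{proof}

\subsection{Volume of the set of short paths}

For $m\ge1$, let
\[
S_m:=\left\{z_{1:m-1}\in(\R^2)^{m-1}:\ \ell\big(P(z_{1:m-1})\big)\le1.0005\,k\right\}.
\]

\begin{Prop}\label{prop:volume}
The Lebesgue measure of $S_m$ is at most $e^{0.95k}\,0.172^{m-1}$.
\end{Prop}

\begin{proof}
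Take $a:=400$ and $b:=399.25$, and define $f(v):=a\|v\|-b\,x_v\ge0$ for $v\in\R^2$. The abscissas of the steps $v_i:=z_i-z_{i-1}$, $1\le i\le m$, add up to $k$. On $S_m$ we thus have
\[
\sum_{i=1}^{m-1}f(v_i)\le\sum_{i=1}^{m}f(v_i)=a\,\ell\big(P(z_{1:m-1})\big)-bk\le(1.0005\,a-b)k=0.95\,k.
\]
So the indicator function of $S_m$ is at most $e^{0.95k}\prod_{i=1}^{m-1}e^{-f(v_i)}$. The change of variables $z_{1:m-1}\mapsto v_{1:m-1}$ has Jacobian $1$. Hence the measure of $S_m$ is at most $e^{0.95k}I^{m-1}$, where, in polar coordinates,
\[
I:=\int_{\R^2}e^{-f(v)}\,dv=\int_0^{2\pi}\frac{d\theta}{(a-b\cos\theta)^2}=\frac{2\pi a}{(a^2-b^2)^{3/2}}.
\]
The last equality comes from differentiating, with respect to $a$, the classical identity $\int_0^{2\pi}(a-b\cos\theta)^{-1}d\theta=2\pi(a^2-b^2)^{-1/2}$. Finally, $a^2-b^2>599$ and $\sqrt{599}>24.4$, so $I<800\pi/(599\cdot24.4)<0.172$.
\end{proof}

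\subsection{Wrap-up}\label{s:wrap}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $N_m$ be the number of tuples $z_{1:m-1}\in S_m$ of distinct points of $X_1$ for which $P(z_{1:m-1})$ is a path in $\DT(X)$. A shortest path visits no vertex twice, so $\ell(SP_X)\le1.0005\,k$ forces $N_m\ge1$ for some $m\geq1$. By~\eqref{eq:mecke} and Propositions~\ref{prop:proba} and~\ref{prop:volume},
\begin{align*}
\Ex{N_m}
&=\int_{S_m}\Prob{P(z_{1:m-1})\text{ is a path in }\DT\big(X_1\cup\{z_0,\dots,z_m\}\big)}dz_{1:m-1}\\
&\le(2e)^me^{-k}\cdot e^{0.95k}\,0.172^{m-1}.
\end{align*}
Since $2e\cdot0.172<0.94$, we conclude that
\[
\Prob{\ell(SP_X)\le1.0005\,k}\le\sum_{m\ge1}\Ex{N_m}\le2e\cdot e^{-k/20}\sum_{m\ge1}0.94^{m-1}<100\,e^{-k/20}.
\]
In the original scale $k=\sqrt n\,\|s-t\|$, and the theorem follows.
\end{proof}

\section{Conclusion}

The Delaunay graph enters the proof only through Lemma~\ref{lem:half}. Theorem~\ref{th:lower} therefore holds, with the same constants, for the larger graph that joins $p$ and $q$ whenever one of the half-disks on $[p,q]$ is empty.

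The constants were chosen to be easy to check and are not optimal. Lemma~\ref{lem:area} counts only part of each half-disk, and the first moment counts all short paths when a single one would do. Closing the gap between $1.0005$ and the experimental value $1.04$ of~\cite{CD} remains open.

\end{document}
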